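\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\De}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\newtheorem*{thm:main}{Theorem \ref*{thm.main}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Local Dilation on Nets of Matrix Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
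Assign an algebra of matrices to each subset of a finite set of parties, with larger subsets receiving larger algebras. We determine when a quantum secret can be shared so that every subset learns exactly its own algebra. This is possible, with perfect privacy and arbitrarily small recovery error, if and only if disjoint subsets receive commuting algebras. The proof dilates the algebras to a tensor product in which each one acts only on its own factors. Up to an error that cannot be removed in general, this gives a common generalization of Tsirelson's theorem on commuting algebras and the Gottesman--Smith theorem on quantum access structures. We also deduce that every finite dimensional unitary representation of a right-angled Artin group is approximately contained in finite permutation representations.
\end{abstract}

\maketitle

\section{Introduction}

Operators that act on disjoint sets of factors of a tensor product commute. It is natural to ask whether this is the only constraint that a tensor product imposes. Two classical theorems, from different parts of quantum theory, say that it is in two extreme cases.

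The first is due to Tsirelson \cite{Tsirelson,ScholzWerner}. Mutually commuting $*$-algebras on a finite dimensional space can be placed on separate tensor factors. The theorem has since been extended to commuting operations \cite{RennerWolf} and to almost commuting algebras \cite{XRK}. In these results the algebras are arbitrary, but the subsystems do not overlap.

The second concerns quantum secret sharing \cite{CGL}. Gottesman \cite{Gottesman} and Smith \cite{Smith} showed that an increasing family of sets of parties is the family of authorized sets of some scheme, provided that no two of its members are disjoint. Here the sets overlap arbitrarily, but each of them learns either everything or nothing.

The general problem allows both arbitrary algebras and arbitrary overlaps. A set of shares of a quantum code often recovers a proper subalgebra of the logical operators. This is the setting of operator algebra error correction \cite{BKK}, of the intermediate sets in stabilizer schemes \cite{Gheorghiu}, and of holographic codes \cite{Harlow}. Which patterns of subalgebras can occur? The same problem underlies Bell inequalities with overlapping measurements \cite{BPH} and partially commutative polynomial optimization \cite{MBP}, where one retains the commutation relations and forgets the tensor product. To our knowledge it has been open. Even four parties arranged in a square lead to the universality of non-local quantum computation \cite{Buhrman,BeigiKonig}, and there are known obstructions to exact solutions \cite{FGMS,VMA}.

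We show that commutation is the only constraint, for every number of parties and every choice of matrix algebras. The shares are finite dimensional, their size is bounded explicitly, and privacy is perfect. Recovery is approximate, as it has to be.

In the last section we apply this to graph products. Finite dimensional partially commuting operators give the same moments as operators on overlapping subsystems, up to closure. For right-angled Artin groups the operators on the subsystems can even be taken to be permutations, which connects our construction with the property FD of Lubotzky and Shalom \cite{LS}.

\section{Background}

We fix a Hilbert space $H$ of finite dimension $d$ and a set $\Lambda$ of $m\geq 1$ \emph{sites}. Subsets of $\Lambda$ are called \emph{regions}. Given finite dimensional Hilbert spaces $K_s$, $s\in\Lambda$, we write $K_S=\bigotimes_{s\in S}K_s$ and $K=K_\Lambda$. We regard $\B(K_S)$ as a subalgebra of $\B(K)$. Subalgebras of $\B(H)$ are always self-adjoint and contain $I$. We write ucp for unital completely positive, and refer to \cite{Paulsen} for the basic theory of such maps.

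\begin{definition}
A \emph{net} on $\Lambda$ is a family of subalgebras $\A(S)\subseteq\B(H)$, indexed by the regions, such that $\A(\emptyset)=\C I$ and $\A(S)\subseteq\A(T)$ whenever $S\subseteq T$. It is \emph{causal} if $\A(S)$ commutes with $\A(T)$ whenever $S\cap T=\emptyset$.
\end{definition}

There are two ways to ask that a net come from a tensor product. The first is a dilation.

\begin{definition}
An \emph{$\eps$-local dilation} of $\A$ consists of finite dimensional spaces $K_s$, an isometry $J:H\to K$, and unital $*$-homomorphisms $\pi_S:\A(S)\to\B(K_S)$, such that for every region $S$ the map
$$a\mapsto \pi_S(a)J-Ja,\qquad a\in\A(S),$$
has completely bounded norm at most $\eps$.
\end{definition}

We do not require $\pi_T$ to extend $\pi_S$ when $S\subseteq T$. In this language Tsirelson's theorem reads as follows.

\begin{theorem}[Tsirelson \cite{Tsirelson,ScholzWerner}]
If $\A$ is causal and each $\A(S)$ is generated by the algebras $\A(\{s\})$, $s\in S$, then $\A$ has a $0$-local dilation.
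\end{theorem}

The second way is secret sharing. We describe channels by their action on observables, so that an encoding of a secret in $H$ into shares $K_s$ is a ucp map $\En:\B(K)\to\B(H)$.

\begin{definition}\label{df.scheme}
A ucp map $\En:\B(K)\to\B(H)$ is a \emph{scheme for $\A$ with error $\eps$} if every region $S$ satisfies:
\begin{enumerate}
\item (Privacy) $\En(\B(K_S))\subseteq\A(S)$.
\item (Recovery) There is a ucp map $\De_S:\A(S)\to\B(K_S)$ such that $\|\En\circ\De_S-\id\|_{cb}\leq\eps$.
\end{enumerate}
\end{definition}

The privacy condition is exact. It says that the joint state of the shares in $S$ depends only on the restriction of the secret state to $\A(S)$. If $\eps<1$, then $\En\circ\De_S$ is invertible on $\A(S)$, and so $\En(\B(K_S))=\A(S)$.

\begin{theorem}[Gottesman \cite{Gottesman}, Smith \cite{Smith}]
If $\A$ is causal and each $\A(S)$ is either $\C I$ or $\B(H)$, then $\A$ has a scheme with error $0$.
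\end{theorem}

One further case is known in a different guise. In \emph{non-local quantum computation}, two players share an entangled state and each receives one factor of the input of a bipartite unitary $U$. They must produce the two factors of its output using local operations and one simultaneous exchange of quantum messages. Every $U$ can be implemented approximately in this way \cite{Buhrman,BeigiKonig}. As we recall in Section \ref{sec.sharing}, this task corresponds to a particular net on four sites. An exact implementation is usually impossible.

\begin{theorem}[Folkertsma, Grinko, Muuss and Speelman \cite{FGMS}]\label{thm.FGMS}
For Haar-almost every unitary $U$ on $\C^2\otimes\C^2$, no non-local quantum computation with finite dimensional resources implements $U$ exactly.
\end{theorem}

A theorem for all nets must therefore allow an error. Our main result shows that nothing else is needed.

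\begin{theorem}\label{thm.main}
For a net $\A$ on $\Lambda$, the following conditions are equivalent:
\begin{enumerate}
\item $\A$ is causal,
\item $\A$ has an $\eps$-local dilation for every $\eps>0$,
\item $\A$ has a scheme with error $\eps$ for every $\eps>0$.
\end{enumerate}
In \textup{(2)} and \textup{(3)}, for $0<\eps<1$ and an absolute constant $C$, one can arrange that
\begin{equation}\label{eq.size}
\log\dim K\leq C\,m^2\,2^m\,d^2\big(m+\log(d/\eps)\big).
\end{equation}
\end{theorem}

\section{Nets of Algebras}

Nets are most easily specified by generators.

\begin{lemma}\label{lm.generate}
Let $S_1,\dots,S_n$ be non-empty regions and let $\M_1,\dots,\M_n$ be subalgebras of $\B(H)$. Suppose $\M_i$ commutes with $\M_j$ whenever $S_i\cap S_j=\emptyset$. Let $\A(S)$ be generated by $I$ and the $\M_i$ with $S_i\subseteq S$. Then $\A$ is a causal net.
\end{lemma}

\begin{proof}
The family is increasing, and $\A(\emptyset)=\C I$ because no $S_i$ is empty. If $S$ and $T$ are disjoint, then the generators of $\A(S)$ commute with those of $\A(T)$.
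\end{proof}

\begin{example}\label{ex.nets}
\begin{enumerate}
\item Let $\Lambda=\{1,2\}^2$, with rows $R_1,R_2$ and columns $C_1,C_2$, and let $U$ be a unitary on $H=\C^2\otimes\C^2$. Give the rows the algebras $M_2\otimes I$ and $I\otimes M_2$. Give the columns $U^*(M_2\otimes I)U$ and $U^*(I\otimes M_2)U$. We call the resulting net $\A_U$.
\item Four sites can be split into two pairs in three ways. For each splitting, choose any factorization of $H$ as a tensor product of two spaces, and give each pair one of the factors. The three factorizations need not be related.
\item Let $\Lambda=\mathbb{Z}/5$ and $S_i=\{2i,2i+1\}$. The regions disjoint from $S_i$ are $S_{i-1}$ and $S_{i+1}$. So any five algebras in which cyclic neighbours commute generate a causal net.
\end{enumerate}
\end{example}

We will use the following estimate several times.

\begin{lemma}\label{lm.near}
Let $V$ be an isometry with domain $H$, let $b$ be a contraction on its target space, and let $u\in\B(H)$ be unitary. If $\|V^*bV-u\|\leq\delta$, then $\|bV-Vu\|\leq\sqrt{2\delta}$.
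\end{lemma}

\begin{proof}
We have $(bV-Vu)^*(bV-Vu)\leq 2I-2\operatorname{Re}(u^*V^*bV)\leq 2\delta I$.
\end{proof}

The necessity of causality is a form of the no-cloning theorem.

\begin{lemma}\label{lm.necessary}
Each of the conditions \textup{(2)} and \textup{(3)} in Theorem \ref{thm.main} implies that $\A$ is causal.
\end{lemma}

\begin{proof}
In either case we have ucp maps $\En$ and $\De_S$ satisfying the recovery condition. For a local dilation, take $\En=J^*(\cdot)J$ and $\De_S=\pi_S$. By Stinespring's theorem, $\En(b)=V^*(b\otimes I)V$ for an isometry $V$.

Let $S\cap T=\emptyset$, and take unitaries $u\in\A(S)$ and $v\in\A(T)$. The contractions $b=\De_S(u)\otimes I$ and $c=\De_T(v)\otimes I$ commute. By Lemma \ref{lm.near}, $bcV=cbV$ is within $2\sqrt{2\eps}$ of both $Vuv$ and $Vvu$. Hence $\|uv-vu\|\leq4\sqrt{2\eps}$ for every $\eps>0$.
\end{proof}

For privacy we add a site that plays the role of the environment. Access structures are purified in the same way in \cite{CGL,Gottesman}.

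\begin{lemma}\label{lm.purify}
Let $\A$ be a causal net on $\Lambda$ and let $*$ be a new site. For $S\subseteq\Lambda$ put
$$\tilde\A(S)=\A(S),\qquad \tilde\A(S\cup\{*\})=\A(\Lambda\setminus S)',$$
where the prime denotes the commutant in $\B(H)$. Then $\tilde\A$ is a causal net on $\Lambda\cup\{*\}$.
\end{lemma}

\begin{proof}
Let $S\subseteq T\subseteq\Lambda$. Then $\A(S)\subseteq\A(\Lambda\setminus T)'$ by causality, and $\A(\Lambda\setminus S)'\subseteq\A(\Lambda\setminus T)'$ because $\A$ is increasing. So $\tilde\A$ is a net. Of two disjoint regions, at most one contains $*$. If $S$ and $T\cup\{*\}$ are disjoint, then $\A(S)\subseteq\A(\Lambda\setminus T)$, which commutes with $\tilde\A(T\cup\{*\})$.
\end{proof}

\section{Connections on the Cube}\label{sec.cube}

From now on $\A$ is a causal net, and $G_S$ is the unitary group of $\A(S)$. Compact groups carry their Haar probability measures. In this section we construct exact local actions of the groups $G_S$. They will be compared with the actions on $H$ in Section \ref{sec.proof}.

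The regions are the vertices of an $m$-dimensional cube, whose edges we index by
$$E=\{(S,s):s\in S\subseteq\Lambda\},\qquad |E|=m2^{m-1}.$$
The edge $(S,s)$ joins $S$ to $S\setminus\{s\}$, and we say that it \emph{belongs to} the site $s$. A \emph{connection} is a point of
$$X=\prod_{(S,s)\in E}G_S.$$
Let $X_R$ be the product of the coordinates that belong to sites of $R$, and write $X_s=X_{\{s\}}$. Then $L^2(X_R)=\bigotimes_{s\in R}L^2(X_s)$.

A \emph{potential} is a point $y$ of $Y=\prod_{S\neq\emptyset}G_S$, with the convention $y_\emptyset=I$. It determines a connection $\partial y$ by
$$(\partial y)_{S,s}=y_S\,y_{S\setminus\{s\}}^{-1}.$$

Fix a linear order on $\Lambda$. If $R=\{s_1<\dots<s_k\}\subseteq S$, define the \emph{holonomy}
$$h_{S,R}(x)=x_{S,s_1}\;x_{S\setminus\{s_1\},s_2}\cdots x_{S\setminus\{s_1,\dots,s_{k-1}\},s_k}\in G_S,$$
and put $h_{S,\emptyset}(x)=I$. It uses only coordinates that belong to sites of $R$. For $x=\partial y$ the product telescopes:
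\begin{equation}\label{eq.telescope}
h_{S,R}(\partial y)=y_S\,y_{S\setminus R}^{-1}.
\end{equation}

\begin{definition}\label{df.action}
Fix a non-empty region $R$. An edge $e=(S,s)$ is \emph{active} if $s\in R\subseteq S$, and \emph{idle} otherwise. For an active edge put $w_e(x)=h_{S\setminus\{s\},R\setminus\{s\}}(x)$. For $g\in G_R$, $x\in X$ and $y\in Y$ define
$$(x\cdot g)_e=\begin{cases}x_e\,w_e(x)\,g\,w_e(x)^{-1}&\text{if $e$ is active,}\\ x_e&\text{if $e$ is idle,}\end{cases}
\qquad
(y\cdot g)_S=\begin{cases}y_S\,g&\text{if }R\subseteq S,\\ y_S&\text{otherwise.}\end{cases}$$
\end{definition}

For an active edge $(S,s)$, both $w_e(x)$ and $g$ lie in $G_S$, so $x\cdot g\in X$.

\begin{lemma}\label{lm.action}
Fix a non-empty region $R$.
\begin{enumerate}
\item Each $w_e(x)$ depends only on idle coordinates that belong to sites of $R$.
\item The map $(x,g)\mapsto x\cdot g$ is a continuous measure preserving right action of $G_R$. It is the product of an action on $X_R$ and the trivial action on $X_{\Lambda\setminus R}$.
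\item $\partial(y\cdot g)=(\partial y)\cdot g$ for all $y\in Y$ and $g\in G_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=(S,s)$ be active. An edge $(T,t)$ that occurs in $w_e$ has $t\in R$ and $s\notin T$. Since $s\in R$, we have $R\not\subseteq T$, so this edge is idle. This proves (1).

By (1), $w_e(x\cdot g)=w_e(x)$, and hence $(x\cdot g)\cdot g'=x\cdot(gg')$. Once the idle coordinates are fixed, the action is a right translation in each active coordinate. So it preserves the measure, by Fubini's theorem. Every coordinate that is read or changed belongs to a site of $R$. This proves (2).

For (3), let $e=(S,s)$. If $R\not\subseteq S$, then neither $y_S$ nor $y_{S\setminus\{s\}}$ changes. If $R\subseteq S$ and $s\notin R$, then both are multiplied by $g$ on the right. In both cases $(\partial y)_e$ is unchanged. Now let $e$ be active and put $w=w_e(\partial y)$. By \eqref{eq.telescope}, $y_{S\setminus\{s\}}=w\,y_{S\setminus R}$. By causality, $y_{S\setminus R}$ commutes with $g$. Therefore
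$$\partial(y\cdot g)_e=y_S\,g\,y_{S\setminus\{s\}}^{-1}=(\partial y)_e\;y_{S\setminus\{s\}}\,g\,y_{S\setminus\{s\}}^{-1}=(\partial y)_e\,w\,g\,w^{-1}.\qedhere$$
\end{proof}

We let $U_R$ be the strongly continuous unitary representation of $G_R$ on $L^2(X_R)$ given by $(U_R(g)\psi)(x)=\psi(x\cdot g)$. It also acts on $L^2(X)\otimes H$, trivially on the remaining factors.

\begin{example}
Let $\Lambda=\{1,2\}$. For $x=\partial y$, site $1$ holds $y_1$ and $y_{12}y_2^{-1}$, while site $2$ holds $y_2$ and $y_{12}y_1^{-1}$. If site $1$ multiplies both of its entries on the right by $g\in G_{\{1\}}$, then $(y_1,y_2,y_{12})$ becomes $(y_1g,y_2,y_{12}g)$. Thus the total holonomy $y_{12}$ is multiplied by $g$, and site $2$ is untouched.
\end{example}

\begin{remark}
Telescoping shares of a group element go back to Kilian \cite{Kilian}. The problem of simulating partially commuting actions by local ones has a classical counterpart in Zielonka's theorem on asynchronous automata \cite{Zielonka}. Registers valued in a compact group, with states of small but positive width, are used as quantum reference frames in \cite{HNPS,WoodsAlhambra}. We use no results from these papers.
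\end{remark}

\section{Technical Lemmas}

For a unitary $u$ on $H$, let $|u|$ be the least Hilbert--Schmidt norm of a self-adjoint $a$ with $e^{ia}=u$, and put $\dist(u,v)=|uv^{-1}|$. This is the distance of a bi-invariant Riemannian metric on the unitary group. In particular,
\begin{equation}\label{eq.product}
\|u-v\|\leq\dist(u,v)\leq\pi\sqrt d,\qquad \dist(u_1\cdots u_k,\,v_1\cdots v_k)\leq\sum_j\dist(u_j,v_j).
\end{equation}
The minimum defining $|u|$ is attained at a function of $u$. So $\dist$ is also the Riemannian distance within each $G_S$.

The group $G_S$ is compact and connected, has dimension at most $d^2$, and has non-negative curvature. Let $\mu$ be its Haar measure and $B(r)=\{u\in G_S:|u|\leq r\}$. The Bishop--Gromov inequality \cite{Petersen} gives
\begin{equation}\label{eq.BG}
\mu(B(\lambda r))\geq\lambda^{d^2}\mu(B(r)),\qquad r>0,\quad 0<\lambda\leq1.
\end{equation}

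\begin{lemma}\label{lm.balls}
Let $0<r\leq1$.
\begin{enumerate}
\item Let $\phi=1_{B(r)}/\mu(B(r))$. If $c\in G_S$ and $|c|\leq\lambda r$ with $\lambda<1$, then $\int|\phi(uc)-\phi(u)|\,du\leq2d^2\lambda$.
\item $G_S$ has a partition into at most $(2\pi\sqrt d/r)^{d^2}$ Borel sets of positive measure and diameter at most $2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the two probability densities agree on $B((1-\lambda)r)$. By \eqref{eq.BG}, this set carries mass at least $(1-\lambda)^{d^2}\geq1-d^2\lambda$.

For (2), take a maximal set of points at mutual distances greater than $r$, and assign each element of $G_S$ to a nearest such point. The balls of radius $r/2$ around these points are disjoint, and each is contained in the corresponding cell. Since $B(\pi\sqrt d)=G_S$, each has measure at least $(r/2\pi\sqrt d)^{d^2}$.
\end{proof}

The next two lemmas pass from representations of groups to ucp maps, and then to representations of algebras. Both use the standard averaging of an approximate intertwiner.

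\begin{lemma}\label{lm.group}
Let $G$ be a compact group of unitaries that spans a subalgebra $\M\subseteq\B(H)$. Let $U$ be a strongly continuous unitary representation of $G$ on a Hilbert space $L$. Let $J:H\to L\otimes L'$ be an isometry with $\|(U(g)\otimes I)J-Jg\|\leq\delta$ for all $g\in G$. Then there is a ucp map $\Phi:\M\to\B(L)$ such that
$$\|J^*(\Phi(a)\otimes I)J-a\|\leq2\delta\|a\|,\qquad a\in\M.$$
\end{lemma}

\begin{proof}
Decompose $U$ into irreducible representations. Let $Q$ project onto the sum of those that occur in $H$. Since $G$ spans $\M$, each of these extends to a representation of $\M$. So there is a $*$-homomorphism $\sigma:\M\to\B(L)$ with $\sigma(g)=U(g)Q$. Fix a state $\tau$ on $\M$ and put $\Phi(a)=\sigma(a)+\tau(a)(I-Q)$.

The operator $J'=\int_G(U(g)\otimes I)Jg^*\,dg$ satisfies $\|J'-J\|\leq\delta$ and $(U(g)\otimes I)J'=J'g$. Hence $(Q\otimes I)J'=J'$. It follows that $(\Phi(a)\otimes I)J'=J'a$ for $a\in G$, and by linearity for $a\in\M$. Thus $\|(\Phi(a)\otimes I)J-Ja\|\leq2\delta\|a\|$.
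\end{proof}

\begin{lemma}\label{lm.upgrade}
Let $\delta\geq0$, let $J:H\to K$ be an isometry, and let $\Phi_S:\A(S)\to\B(K_S)$ be ucp maps with $\|J^*\Phi_S(u)J-u\|\leq\delta$ for all $S$ and all $u\in G_S$. Then $\A$ has a $2\sqrt{2\delta}$-local dilation on the spaces $K_s\otimes\C^{d^2}$.
\end{lemma}

\begin{proof}
Fix a unit vector $e\in\C^{d^2}$ and let $\hat J\xi=J\xi\otimes e^{\otimes m}$. Let $S\neq\emptyset$. Compose $\Phi_S$ with a conditional expectation of $\B(H)$ onto $\A(S)$. The composition has at most $N=d\dim K_S$ Kraus operators. So there is an isometry $V:K_S\to H\otimes\C^N$ with $\Phi_S(a)=V^*(a\otimes I)V$ for $a\in\A(S)$.

The spaces $K_S\otimes\C^{d^2}$ and $H\otimes\C^N$ have the same dimension. Choose a unitary $W$ between them with $W(\zeta\otimes e)=V\zeta$. Put $\pi_S(a)=W^*(a\otimes I)W$, acting on $K_S$ and the copy of $\C^{d^2}$ at one site of $S$.

Then $\hat J^*\pi_S(a)\hat J=J^*\Phi_S(a)J$. By Lemma \ref{lm.near}, $\|\pi_S(u)\hat J-\hat Ju\|\leq\sqrt{2\delta}$ for $u\in G_S$. Hence $J'=\int_{G_S}\pi_S(u)\hat Ju^*\,du$ is within $\sqrt{2\delta}$ of $\hat J$, and $\pi_S(a)J'=J'a$ for $a\in\A(S)$. Finally,
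$$\pi_S(a)\hat J-\hat Ja=\pi_S(a)(\hat J-J')+(J'-\hat J)a,$$
and the right hand side has completely bounded norm at most $2\sqrt{2\delta}$.
\end{proof}

The last lemma will be used for privacy. It matters that its bound does not depend on $\dim K$.

\begin{lemma}\label{lm.repair}
Let $\Theta:\B(K)\to\B(H)$ be a linear map that preserves adjoints. There is a positive functional $\omega$ on $\B(K)$ such that $\omega(I)\leq d^2\|\Theta\|_{cb}$ and $b\mapsto\Theta(b)+\omega(b)I$ is completely positive.
\end{lemma}

\begin{proof}
Identify $\B(H)$ with $M_d$. Define a functional on $M_d(\B(K))$ by $s_\Theta([b_{ij}])=\sum_{i,j}\Theta(b_{ij})_{ij}$. A map into $M_d$ is completely positive exactly when this associated functional is positive \cite[Theorem 6.1]{Paulsen}.

The functional $s_\Theta$ is self-adjoint and has norm at most $d\|\Theta\|_{cb}$. Let $\nu$ be its negative part, and put $\omega(b)=d\,\nu(I_d\otimes b)$. Then $\omega(I)\leq d^2\|\Theta\|_{cb}$. A positive matrix $[b_{ij}]$ satisfies
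$$[b_{ij}]\leq d\operatorname{diag}(b_{11},\dots,b_{dd})\leq d\,I_d\otimes\sum_ib_{ii}.$$
Therefore $s_\Theta([b_{ij}])+\omega(\sum_ib_{ii})\geq0$. The left hand side is the functional associated with $\Theta+\omega(\cdot)I$.
\end{proof}

\section{Proof of the Main Result}\label{sec.proof}

We now show that a causal net has local dilations. By Lemma \ref{lm.action}, the map $\partial y\mapsto y_\Lambda$ turns the local actions into right multiplication. We would therefore like to encode $\xi\in H$ as the function $\partial y\mapsto y_\Lambda\xi$. The difficulty is that the set $\partial Y$ usually has measure zero.

The first step is to thicken this set. An error on an edge affects only edges at higher levels of the cube, so we let the thickness grow rapidly with the level. The second step is to replace the resulting functions by step functions.

Put $M=m|E|d^2=m^22^{m-1}d^2$, and fix $\theta>0$ with $M\theta\leq1/4$. Define
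$$r_0=\theta^{m+1},\qquad r_e=\theta^{m+1-|S|}\quad\text{for }e=(S,s).$$
Thus $r_0\leq\theta r_e$ and $r_e\leq\theta$. Let $\phi_e$ be the normalized indicator function of $B(r_e)\subseteq G_S$. Define
$$f_y(x)=\prod_{e\in E}\phi_e\big(x_e(\partial y)_e^{-1}\big),\qquad f(x)=\int_Yf_y(x)\,dy,\qquad F(x)=h_{\Lambda,\Lambda}(x).$$
The functions $f_y$ and $f$ are probability densities on $X$, and $F(\partial y)=y_\Lambda$.

\begin{lemma}\label{lm.error}
Fix $R\neq\emptyset$, $g\in G_R$ and $y\in Y$. Suppose $\dist(x_e,(\partial y)_e)\leq r_e$ for every idle edge $e$. Then for every edge $e=(S,s)$,
$$(x\cdot g)_e\,\big(\partial(y\cdot g)\big)_e^{-1}=x_e\,(\partial y)_e^{-1}\,c_e,$$
where $c_e\in G_S$ does not depend on the active coordinates of $x$, and $|c_e|\leq2m\theta r_e$. For idle edges, $c_e=I$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm.action}(3), $\partial(y\cdot g)=(\partial y)\cdot g$. This gives the claim for idle edges. For an active edge, put
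$$v=w_e(x)\,w_e(\partial y)^{-1},\qquad k=w_e(\partial y)\,g\,w_e(\partial y)^{-1}.$$
Then $(x\cdot g)_e=x_evkv^{-1}$ and $(\partial(y\cdot g))_e=(\partial y)_ek$. So the formula holds with
$$c_e=(\partial y)_e\;vkv^{-1}k^{-1}\;(\partial y)_e^{-1}.$$
By bi-invariance, $|c_e|\leq2|v|$. The holonomy $w_e$ is a product of at most $m$ coordinates. They belong to idle edges $e'=(T,t)$ with $|T|<|S|$, for which $r_{e'}\leq\theta r_e$. Hence $|v|\leq m\theta r_e$ by \eqref{eq.product}.
\end{proof}

\begin{lemma}\label{lm.invariant}
Let $R\neq\emptyset$ and $g\in G_R$. Then:
\begin{enumerate}
\item $\int_X|f(x\cdot g)-f(x)|\,dx\leq4M\theta$.
\item $\|F(x\cdot g)-F(x)g\|\leq3m\theta$ whenever $f(x)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), fix $y$ and compare $f_{y\cdot g}(x\cdot g)$ with $f_y(x)$. The factors coming from idle edges are the same in both. Fix idle coordinates at which these factors are non-zero, so that Lemma \ref{lm.error} applies.

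The remaining factors are probability densities in the separate active coordinates, namely $\phi_e(x_e(\partial y)_e^{-1}c_e)$ and $\phi_e(x_e(\partial y)_e^{-1})$. By Lemma \ref{lm.balls}(1) with $\lambda=2m\theta\leq1/2$, their $L^1$ distance is at most $4md^2\theta$. The $L^1$ distance between two product densities is at most the sum of the distances between their factors. Integrating over the idle coordinates, we get
$$\int_X|f_{y\cdot g}(x\cdot g)-f_y(x)|\,dx\leq4m|E|d^2\theta=4M\theta.$$
Since $y\mapsto y\cdot g$ preserves the measure on $Y$, integration over $y$ proves (1).

For (2), choose $y$ with $f_y(x)>0$. Every coordinate of $x$ is within $\theta$ of the corresponding coordinate of $\partial y$. By Lemma \ref{lm.error}, every coordinate of $x\cdot g$ is within $2\theta$ of that of $\partial(y\cdot g)$. Now \eqref{eq.product} gives $\|F(x)-y_\Lambda\|\leq m\theta$ and $\|F(x\cdot g)-y_\Lambda g\|\leq2m\theta$.
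\end{proof}

This completes the first step.

\begin{proposition}\label{prop.step1}
The formula $(J_0\xi)(x)=f(x)^{1/2}F(x)\xi$ defines an isometry $J_0:H\to L^2(X)\otimes H$. For all $R\neq\emptyset$ and $g\in G_R$,
$$\|U_R(g)J_0-J_0g\|\leq2\sqrt{M\theta}+3m\theta.$$
\end{proposition}

\begin{proof}
Since $f$ is a probability density and $F$ takes unitary values, $J_0$ is an isometry. The value of $(U_R(g)J_0-J_0g)\xi$ at $x$ is
$$\big(f(x\cdot g)^{1/2}-f(x)^{1/2}\big)F(x\cdot g)\xi+f(x)^{1/2}\big(F(x\cdot g)-F(x)g\big)\xi.$$
Apply Lemma \ref{lm.invariant} and the inequality $|\sqrt a-\sqrt b|^2\leq|a-b|$.
\end{proof}

For the second step, partition each coordinate group of $X$ by Lemma \ref{lm.balls}(2) with $r=r_0$. Let $L_s\subseteq L^2(X_s)$ be the space of functions that are constant on the cells of the product partition.

\begin{proposition}\label{prop.step2}
There is an isometry $J:H\to\big(\bigotimes_sL_s\big)\otimes H$ such that $\|U_R(g)J-Jg\|\leq15\sqrt{M\theta}$ for all $R\neq\emptyset$ and $g\in G_R$.
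\end{proposition}

\begin{proof}
Choose a point in each product cell of $X$, and write $\hat x$ for the point chosen in the cell of $x$. Let $\underline f(x)$ be the infimum of $f$ on that cell. Let $f_y^-$ be $f_y$ multiplied by the indicator function of
$$\{x:\dist(x_e,(\partial y)_e)\leq(1-2\theta)r_e\text{ for all }e\}.$$
Each coordinate of a cell has diameter at most $2r_0\leq2\theta r_e$. So $f_y^-(x)\leq f_y(x')$ whenever $x$ and $x'$ lie in the same cell. Hence $\int_Yf_y^-\,dy\leq\underline f\leq f$, and \eqref{eq.BG} gives
$$\|\underline f\|_1\geq(1-2\theta)^{d^2|E|}\geq1-2M\theta>0.$$
Define an isometry by
$$(J\xi)(x)=\|\underline f\|_1^{-1/2}\,\underline f(x)^{1/2}\,F(\hat x)\,\xi.$$
Its range consists of step functions. We have $\|f^{1/2}-\underline f^{1/2}\|_2\leq\sqrt{2M\theta}$, and normalizing $\underline f^{1/2}$ moves it by at most the same amount. Also $\|F(x)-F(\hat x)\|\leq2m\theta$ by \eqref{eq.product}. Therefore $\|J-J_0\|\leq2\sqrt{2M\theta}+2m\theta$. Since $m\theta\leq\sqrt{M\theta}$, Proposition \ref{prop.step1} yields
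$$\|U_R(g)J-Jg\|\leq(2+4\sqrt2)\sqrt{M\theta}+7m\theta\leq15\sqrt{M\theta}.\qedhere$$
\end{proof}

\begin{theorem}\label{thm.dilation}
For $0<\eps<1$, every causal net has an $\eps$-local dilation satisfying \eqref{eq.size}.
\end{theorem}

\begin{proof}
Take $\theta=(\eps/16)^4/M$ and let $J$ be as in Proposition \ref{prop.step2}. Choose a site $s_0$. Put $K_{s_0}=L_{s_0}\otimes H$, and $K_s=L_s$ for $s\neq s_0$.

For each $R\neq\emptyset$, apply Lemma \ref{lm.group} to $U_R$. This gives a ucp map from $\A(R)$ to $\B(L^2(X_R))$. Compress it to $\bigotimes_{s\in R}L_s$, and tensor with the identity on $H$ if $s_0\in R$. We obtain a ucp map $\Phi_R:\A(R)\to\B(K_R)$. Since the range of $J$ lies in $K$,
$$\|J^*\Phi_R(u)J-u\|\leq30\sqrt{M\theta},\qquad u\in G_R.$$
Lemma \ref{lm.upgrade} now gives a local dilation with error at most $2\sqrt{60}\,(M\theta)^{1/4}\leq\eps$. The logarithm of its dimension is at most
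$$|E|\,d^2\log\big(2\pi\sqrt d\;\theta^{-m-1}\big)+(2m+1)\log d.$$
As $\log(1/\theta)=O(m+\log(d/\eps))$, this proves \eqref{eq.size}.
\end{proof}

\begin{remark}
Suppose there is a finite group $G$ of unitaries such that each $\A(S)$ is spanned by $G\cap\A(S)$. This holds, for instance, for algebras spanned by Pauli operators. Section \ref{sec.cube} then applies with $G_S=G\cap\A(S)$, and no thickening is needed. Taking $f$ to be uniform on $\partial Y$ gives $U_R(g)J_0=J_0g$. Lemmas \ref{lm.group} and \ref{lm.upgrade} then produce a $0$-local dilation.
\end{remark}

\section{Secret Sharing on Nets}\label{sec.sharing}

A local dilation of the purified net already gives approximate privacy. This is the familiar complementarity between what a region can learn and what its complement can recover \cite{BKK,Harlow}. To make privacy exact, we remove the leakage by inclusion--exclusion, using the operator form of the Efron--Stein decomposition \cite{EfronStein}. We then restore complete positivity by mixing in a channel that ignores the secret.

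\begin{theorem}\label{thm.sharing}
For $0<\eps<1$, every causal net has a scheme with error $\eps$ satisfying \eqref{eq.size}.
\end{theorem}

\begin{proof}
Put $\delta=\eps/(7\cdot3^md^2)$. By Lemma \ref{lm.purify} and Theorem \ref{thm.dilation}, the net $\tilde\A$ has a $\delta$-local dilation $(J,\pi)$ on $K\otimes K_*$. Its size satisfies \eqref{eq.size} with a larger absolute constant. Define $\En_0(b)=J^*(b\otimes I)J$ for $b\in\B(K)$. Then $\|\En_0\circ\pi_S-\id\|_{cb}\leq\delta$ for every $S\subseteq\Lambda$.

Let $S\subseteq\Lambda$ and $T=(\Lambda\setminus S)\cup\{*\}$, so that $\tilde\A(T)=\A(S)'$. For a unitary $u\in\A(S)'$, the unitary $\pi_T(u)$ commutes with $\B(K_S)$, and $\|\pi_T(u)J-Ju\|\leq\delta$. Hence $b\mapsto u^*\En_0(b)u-\En_0(b)$ has completely bounded norm at most $2\delta$ on $\B(K_S)$. Averaging $a\mapsto u^*au$ over these unitaries gives a conditional expectation $\mathbb{E}_S$ of $\B(H)$ onto $\A(S)''=\A(S)$. Thus
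\begin{equation}\label{eq.leak}
\big\|(\mathbb{E}_S-\id)\circ\En_0|_{\B(K_S)}\big\|_{cb}\leq2\delta.
\end{equation}

Let $\tau_s:\B(K_s)\to\C I$ be the normalized trace. On $\B(K)$ define
$$\Delta_S=\bigotimes_{s\in S}(\id-\tau_s)\otimes\bigotimes_{s\notin S}\tau_s.$$
These maps sum to the identity. The range of $\Delta_S$ lies in $\B(K_S)$, and $\|\Delta_S\|_{cb}\leq2^{|S|}$. Moreover $\Delta_S$ vanishes on $\B(K_R)$ unless $S\subseteq R$. Put
$$\Psi=\sum_{S\subseteq\Lambda}\mathbb{E}_S\circ\En_0\circ\Delta_S.$$
This map is unital and preserves adjoints. Since the net is increasing,
\begin{equation}\label{eq.private}
\Psi(\B(K_R))\subseteq\sum_{S\subseteq R}\A(S)=\A(R).
\end{equation}
By \eqref{eq.leak}, the map $\Theta=\Psi-\En_0$ satisfies
$$\|\Theta\|_{cb}\leq2\delta\sum_S2^{|S|}=2\cdot3^m\delta.$$

Let $\omega$ be the functional given by Lemma \ref{lm.repair} for $\Theta$, and define
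$$\En(b)=\frac{\Psi(b)+\omega(b)I}{1+\omega(I)}.$$
The numerator is the sum of the completely positive maps $\En_0$ and $\Theta+\omega(\cdot)I$. So $\En$ is ucp. It satisfies the privacy condition by \eqref{eq.private}. Finally,
$$\|\En-\En_0\|_{cb}\leq\|\Theta\|_{cb}+2\omega(I)\leq6\cdot3^md^2\delta.$$
With $\De_S=\pi_S$, the recovery error is at most $\delta+6\cdot3^md^2\delta\leq\eps$.
\end{proof}

All the implications in the main theorem are now available.

\begin{thm:main}
A net is causal if and only if it has an $\eps$-local dilation for every $\eps>0$, if and only if it has a scheme with error $\eps$ for every $\eps>0$. Both can be chosen to satisfy \eqref{eq.size}.
\end{thm:main}

\begin{proof}
A causal net has local dilations by Theorem \ref{thm.dilation} and schemes by Theorem \ref{thm.sharing}. Both converses are contained in Lemma \ref{lm.necessary}.
\end{proof}

The error cannot be set to zero. This is Theorem \ref{thm.FGMS} translated into our language.

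\begin{proposition}
For Haar-almost every $U$, the net $\A_U$ of Example \ref{ex.nets}\textup{(1)} has neither a $0$-local dilation nor a scheme with error $0$.
\end{proposition}

\begin{proof}
Given a scheme with error $0$, attach the environment of its Stinespring dilation to any one site. Lemma \ref{lm.upgrade} with $\delta=0$ then gives a $0$-local dilation. So it suffices to rule out such a dilation $(J,\pi)$.

The representation $\pi_{R_i}$ of $M_2$ identifies $K_{R_i}$ with $\C^2\otimes N_i$ for some space $N_i$. The two row algebras generate $\B(H)$, and $J$ intertwines both. Hence $J\xi=\xi\otimes\psi$ for a fixed unit vector $\psi\in N_1\otimes N_2$. In the same way $K_{C_j}\cong\C^2\otimes N_j'$, and under these identifications $J\xi=U\xi\otimes\psi'$.

Now let two players share $\psi$. Player $i$ converts the input qubit and $N_i$ into $K_{R_i}$. The players exchange $K_{(1,2)}$ and $K_{(2,1)}$. Player $j$ then holds $K_{C_j}$ and discards $N_j'$. This implements $U$ exactly with finite dimensional resources, which Theorem \ref{thm.FGMS} excludes for almost every $U$.
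\end{proof}

\section{Graph Products and the Property FD}

Fix non-empty regions $S_1,\dots,S_n$. Their \emph{disjointness graph} $\Gamma$ joins $i$ to $j$ when $S_i\cap S_j=\emptyset$. Every finite simple graph arises in this way. Indeed, take as sites its vertices and its pairs of distinct non-adjacent vertices, and let $S_i$ consist of the sites that involve $i$.

Given unital $C^*$-algebras $\M_1,\dots,\M_n$, the \emph{full graph product} $\M_\Gamma$ is the universal unital $C^*$-algebra generated by copies of them, in which $\M_i$ commutes with $\M_j$ for every edge $ij$. We call a representation of $\M_\Gamma$ \emph{local} if it acts on a finite dimensional space $K=\bigotimes_sK_s$ and maps each $\M_i$ into $\B(K_{S_i})$. The following is Tsirelson's theorem for overlapping subsystems.

\begin{theorem}\label{thm.Tsirelson}
For every representation $\rho$ of $\M_\Gamma$ on a finite dimensional space $H$, there are local representations $\pi_k$ and isometries $J_k$ such that
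$$\lim_{k\to\infty}\|\pi_k(a)J_k-J_k\rho(a)\|=0,\qquad a\in\M_\Gamma.$$
Consequently, the vector states of local representations and those of finite dimensional representations have the same weak-$*$ closure. The local representations separate the points of $\M_\Gamma$ if and only if $\M_\Gamma$ is residually finite dimensional.
\end{theorem}

\begin{proof}
By Lemma \ref{lm.generate}, the algebras $\rho(\M_i)$ generate a causal net. Take a $1/k$-local dilation with isometry $J_k$. The maps $\pi_{S_i}\circ\rho|_{\M_i}$ have commuting ranges along the edges of $\Gamma$, so they define a local representation $\pi_k$. The elements $a$ for which the limit is zero form a closed subalgebra containing every $\M_i$. This subalgebra is all of $\M_\Gamma$. The remaining statements follow because local representations are finite dimensional.
\end{proof}

Thus a Bell expression with overlapping measurements has the same supremum over tensor product models, of unrestricted finite dimension, as over finite dimensional partially commuting models. This supremum depends on the regions only through $\Gamma$. The finite dimensionality of $\rho$ cannot be dropped, even for two disjoint regions, because of the negative solution of Tsirelson's problem \cite{MIP}.

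\begin{example}
In the pentagon inequality of \cite{KCBS}, five self-adjoint unitaries $a_i$ on $\C^3$, with cyclic neighbours commuting, attain $\sum_i\langle a_ia_{i+1}\xi,\xi\rangle=5-4\sqrt5$. With the regions of Example \ref{ex.nets}(3), this value can be approached by five particles on a ring. Each observable acts on two neighbouring particles, and compatible observables act on disjoint pairs.
\end{example}

The operators $U_R(g)$ come from measure preserving transformations, and this gives more in the case of groups. The right-angled Artin group $A_\Gamma$ has generators $g_1,\dots,g_n$ and relations $g_ig_j=g_jg_i$ for the edges $ij$ of $\Gamma$. Lubotzky and Shalom \cite{LS} say that a group has \emph{property FD} if every unitary representation is weakly contained in those with finite image; see \cite{FFW} for recent work. For finite dimensional representations of $A_\Gamma$ we obtain such an approximation with no condition on the graph.

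\begin{theorem}\label{thm.FD}
Let $\rho$ be a unitary representation of $A_\Gamma$ on a finite dimensional space $H$, and let $\eps>0$. There are an action of $A_\Gamma$ on a finite set $\Omega$, with permutation representation $\sigma$, and an isometry $J:H\to\ell^2(\Omega)$ such that
$$\|\sigma(g_i)J-J\rho(g_i)\|\leq\eps,\qquad 1\leq i\leq n.$$
\end{theorem}

\begin{proof}
We may assume $\eps<1$. Put $\delta=\eps^2/12$ and $u_i=\rho(g_i)$. Realize $\Gamma$ as a disjointness graph, and let the algebras $C^*(u_i)$ generate a causal net. For small $\theta$, Proposition \ref{prop.step1} gives $\|U_{S_i}(u_i)J_0-J_0u_i\|\leq\delta$ for all $i$.

Each $X_s$ is a compact Lie group of positive dimension, so as a probability space it is isomorphic to $[0,1]$. Use the dyadic intervals to partition it into $2^k$ sets of equal measure. Let $P$ project $L^2(X)\otimes H$ onto the corresponding step functions. We identify the range of $P$ with $\ell^2(\Omega_0)$, where
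$$\Omega_0=\{1,\dots,2^k\}^\Lambda\times\{1,\dots,d\}.$$
For large $k$ we have $\|PJ_0-J_0\|\leq\delta$. The isometric part $J_1$ of $PJ_0$ is then within $2\delta$ of $J_0$. Hence $\|J_1^*U_{S_i}(u_i)J_1-u_i\|\leq5\delta$.

The compression of $U_{S_i}(u_i)$ to the step functions on $X_{S_i}$ is a doubly stochastic matrix. By Birkhoff's theorem it is within $\delta$ of an average $\frac1N\sum_{l=1}^N\sigma_{i,l}$ of permutation matrices, and we may use the same $N$ for all $i$. Regard $\sigma_{i,l}$ as a permutation of $\Omega_0$ that reads and changes only the coordinates in $S_i$. For each $l$, the assignment $g_i\mapsto\sigma_{i,l}$ then defines an action of $A_\Gamma$.

Let $\Omega$ be the disjoint union of these $N$ actions, and let $J=N^{-1/2}(J_1,\dots,J_1)$. Then $\|J^*\sigma(g_i)J-u_i\|\leq6\delta$. Lemma \ref{lm.near} gives the bound $\sqrt{12\delta}=\eps$.
\end{proof}

\begin{remark}
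We do not know whether the exponential dependence on $m$ in \eqref{eq.size} is necessary. We also leave open which causal nets have schemes with error $0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BeigiKonig} S.~Beigi and R.~K\"onig. Simplified instantaneous non-local quantum computation with applications to position-based cryptography. \emph{New J. Phys.}, 13:093036, 2011.

\bibitem{BKK} C.~B\'eny, A.~Kempf, and D.~W. Kribs. Generalization of quantum error correction via the Heisenberg picture. \emph{Phys. Rev. Lett.}, 98:100502, 2007.

\bibitem{BPH} M.~Bermejo Mor\'an, A.~Pozas-Kerstjens, and F.~Huber. Bell inequalities with overlapping measurements. arXiv:2303.02127.

\bibitem{Buhrman} H.~Buhrman, N.~Chandran, S.~Fehr, R.~Gelles, V.~Goyal, R.~Ostrovsky, and C.~Schaffner. Position-based quantum cryptography: impossibility and constructions. \emph{SIAM J. Comput.}, 43:150--178, 2014.

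\bibitem{CGL} R.~Cleve, D.~Gottesman, and H.-K. Lo. How to share a quantum secret. \emph{Phys. Rev. Lett.}, 83:648--651, 1999.

\bibitem{EfronStein} B.~Efron and C.~Stein. The jackknife estimate of variance. \emph{Ann. Statist.}, 9:586--596, 1981.

\bibitem{FGMS} M.~Folkertsma, D.~Grinko, G.~Muuss, and F.~Speelman. Perfect non-local quantum computation is impossible. arXiv:2609.40228.

\bibitem{FFW} F.~Fournier-Facio and R.~Willett. The local lifting property, property FD, and stability of approximate representations. arXiv:2603.18456.

\bibitem{Gheorghiu} V.~Gheorghiu. Generalized semi-quantum secret sharing schemes. arXiv:1204.1072.

\bibitem{Gottesman} D.~Gottesman. Theory of quantum secret sharing. \emph{Phys. Rev. A}, 61:042311, 2000.

\bibitem{Harlow} D.~Harlow. The Ryu--Takayanagi formula from quantum error correction. \emph{Comm. Math. Phys.}, 354:865--912, 2017.

\bibitem{HNPS} P.~Hayden, S.~Nezami, S.~Popescu, and G.~Salton. Error correction of quantum reference frame information. \emph{PRX Quantum}, 2:010326, 2021.

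\bibitem{MIP} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, and H.~Yuen. $\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383.

\bibitem{Kilian} J.~Kilian. Founding cryptography on oblivious transfer. In \emph{Proc. 20th ACM Symposium on Theory of Computing}, pages 20--31, 1988.

\bibitem{KCBS} A.~A. Klyachko, M.~A. Can, S.~Binicio\u{g}lu, and A.~S. Shumovsky. Simple test for hidden variables in spin-1 systems. \emph{Phys. Rev. Lett.}, 101:020403, 2008.

\bibitem{LS} A.~Lubotzky and Y.~Shalom. Finite representations in the unitary dual and Ramanujan groups. In \emph{Discrete Geometric Analysis}, Contemp. Math. 347, pages 173--189, 2004.

\bibitem{MBP} A.~Mishra, M.~Bermejo Mor\'an, and S.~Pironio. Partially-commutative polynomial optimization. arXiv:2607.08841.

\bibitem{Paulsen} V.~Paulsen. \emph{Completely Bounded Maps and Operator Algebras}. Cambridge University Press, 2002.

\bibitem{Petersen} P.~Petersen. \emph{Riemannian Geometry}. Springer, third edition, 2016.

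\bibitem{RennerWolf} R.~Renner and R.~Wolf. Commuting operations factorise. arXiv:2308.05792.

\bibitem{ScholzWerner} V.~B. Scholz and R.~F. Werner. Tsirelson's problem. arXiv:0812.4305.

\bibitem{Smith} A.~D. Smith. Quantum secret sharing for general access structures. arXiv:quant-ph/0001087.

\bibitem{Tsirelson} B.~S. Tsirelson. Some results and problems on quantum Bell-type inequalities. \emph{Hadronic J. Suppl.}, 8:329--345, 1993.

\bibitem{VMA} A.~Vanrietvelde, O.~Mestoudjian, and P.~Arrighi. Partitions in quantum theory. arXiv:2506.22218.

\bibitem{WoodsAlhambra} M.~P. Woods and \'A.~M. Alhambra. Continuous groups of transversal gates for quantum error correcting codes from finite clock reference frames. \emph{Quantum}, 4:245, 2020.

\bibitem{XRK} X.~Xu, M.-O. Renou, and I.~Klep. Quantitative Tsirelson's theorems via approximate Schur's lemma and probabilistic Stampfli's theorems. arXiv:2505.22309.

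\bibitem{Zielonka} W.~Zielonka. Notes on finite asynchronous automata. \emph{RAIRO Inform. Th\'eor. Appl.}, 21:99--135, 1987.

\end{thebibliography}

\end{document}
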